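\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\up{{\uparrow}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\PS}{PS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{A short proof of Ehrhart positivity for marked order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jochemko and Menon gave a criterion, in terms of linear coefficients of order polynomials, for the multivariate lattice point count of a marked order polytope to have nonnegative coefficients. We prove their criterion by one induction on the size of the poset, assuming nothing beyond the existence of the order polynomial. We also derive from scratch its applications to skew shapes, generalized Pitman--Stanley polytopes and skew Gelfand--Tsetlin polytopes.
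\end{abstract}

\maketitle

\section{Introduction and Results}

For a finite poset $Q$ and an integer $n\geq 0$, let $\Omega_Q(n)$ count the order preserving maps from $Q$ to $[n]=\{1,\ldots,n\}$. Sorting these maps by their image gives $\Omega_Q(n)=\sum_k e_k\binom nk$, where $e_k$ counts the order preserving surjections onto $[k]$. Thus $\Omega_Q$ is a polynomial, Stanley's order polynomial, and $\Omega_Q(n+1)$ is the Ehrhart polynomial of the order polytope of $Q$~\cite{Stanley}. We write
\[
c(Q)\ =\ \Omega_Q'(0)
\]
for its linear coefficient.

A lattice polytope is Ehrhart positive if its Ehrhart polynomial has no negative coefficient. Order polytopes need not have this property. However, Ferroni--Morales--Panova~\cite[Theorem 3.4]{FMP} showed that in a family of posets closed under taking ideals and filters, $c\geq0$ forces all coefficients of all the order polynomials to be nonnegative.

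Marked order polytopes~\cite{ABS} arise when some of the values are prescribed. Let $P$ be a nonempty finite poset, let $A\subseteq P$ contain $\min P\cup\max P$, and let $\lambda\colon A\to\Z$ be order preserving. The order preserving maps $P\to\R$ that restrict to $\lambda$ form the polytope $\mathcal O_{P,A}(\lambda)$, and $\Omega_{P,A}(\lambda)$ denotes the number of its lattice points. A labeling $A=\{a_0,\ldots,a_r\}$ is natural if $a_i\prec a_j$ implies $i<j$. The subject of this note is the following theorem of Jochemko--Menon.

\begin{thm}[{\cite[Theorem 1.3]{JM}}]\label{thm:family}
Let $\mathcal F$ be a family of posets that is closed under taking ideals and filters and satisfies $c(Q)\geq 0$ for all $Q\in\mathcal F$. Let $P\in\mathcal F$, and let $A=\{a_0,\ldots,a_r\}$ be a naturally labeled subset of $P$ containing $\min P\cup\max P$. Then some $f\in\mathbb Q[t_1,\ldots,t_r]$ with nonnegative coefficients satisfies
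\[
\Omega_{P,A}(\lambda)\ =\ f(t_1,\ldots,t_r),\qquad t_i=\lambda(a_i)-\lambda(a_{i-1}),
\]
for every $\lambda\colon A\to\Z$ with $\lambda(a_0)\leq\cdots\leq\lambda(a_r)$.
\end{thm}

The proof in~\cite{JM} combines three results. A bijection expresses $\Omega_{P,A}(\lambda)$, for positive $t_i$, as a sum over chains of ideals of products of order polynomials. The piecewise polynomiality theorem of Jochemko--Sanyal~\cite[Theorem 2.6]{JS} extends this formula to all $t_i\geq0$. The theorem of Ferroni--Morales--Panova, which has its own induction, then controls each factor.

Our proof uses none of the three. We impose an upper bound on the values of the maps and differentiate the count with respect to that bound. The result is a recursion with coefficients $c(F)$, from which polynomiality and positivity follow together. It is a marked analogue of the formula of Shareshian--Wright--Zhao for the derivative of an order polynomial~\cite[Theorem 2.6 and Proposition 2.11]{SWZ}.

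The recursion involves $c$ only on unmarked sets, so we prove the theorem in the following form. A subset $Q\subseteq P$ is \emph{convex} if $p\preceq p'\preceq q$ and $p,q\in Q$ imply $p'\in Q$.

\begin{thm}\label{thm:main}
Let $A=\{a_0,\ldots,a_r\}$ be a naturally labeled subset of $P$ containing $\min P\cup\max P$. If $c(Q)\geq0$ for every convex subset $Q$ of $P$ disjoint from $A$, then the conclusion of Theorem~\ref{thm:family} holds.
\end{thm}

This contains Theorem~\ref{thm:family}, because a convex set is a filter of the ideal it generates. A weakening of the hypothesis along these lines is implicit in the treatment of Gelfand--Tsetlin polytopes in~\cite{JM}.

Any order preserving $\lambda$ increases weakly along some natural labeling: sort $A$ by the value of $\lambda$ and break ties by a linear extension. The $n$-th dilate of $\mathcal O_{P,A}(\lambda)$ then has $f(nt_1,\ldots,nt_r)$ lattice points, which gives the univariate statement.

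\begin{cor}\label{cor:ehrhart}
Under the hypothesis of either theorem, $\mathcal O_{P,A}(\lambda)$ is Ehrhart positive for every order preserving $\lambda\colon A\to\Z$.
\end{cor}

Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:app} we recover the results of~\cite{JM} on skew shapes, generalized Pitman--Stanley polytopes and skew Gelfand--Tsetlin polytopes. The last two settled conjectures of Dugan--Hegarty--Morales--Raymond and of Alexandersson--Alhajjar. These applications need the inequality $c\geq0$ for skew shapes~\cite[Proposition 4.1]{FMP}, of which we include a short proof without determinants.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

In this section the naturally labeled set $A=\{a_0,\ldots,a_r\}$ is only required to contain $\min P$. For nonnegative integers $t=(t_1,\ldots,t_r)$ and $u$, let $N_P(t,u)$ be the number of order preserving maps $g\colon P\to\Z$ with
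\[
g(a_i)=t_1+\cdots+t_i\quad(0\leq i\leq r)\qquad\text{and}\qquad g\leq g(a_r)+u .
\]
This number is finite, since $\min P\subseteq A$ forces $g\geq0$. An ideal $I$ of $P$ is always marked by $A\cap I$, which contains $\min I$. Put $\up a=\{p\in P\colon p\succeq a\}$.

\begin{prop}\label{prop:rec}
For fixed $t$, the function $N_P(t,u)$ is a polynomial in $u$, and
\begin{equation}\label{eq:rec}
N_P(t,u)\ =\ N_{P\setminus\up a_r}(t_1,\ldots,t_{r-1},t_r)\ +\ \sum_{F\neq\varnothing}c(F)\int_0^u N_{P\setminus F}(t,v)\,dv .
\end{equation}
Here $F$ runs over the filters of $P$ disjoint from $A$. In the first term $t_r$ takes the place of $u$, and for $r=0$ this term is to be read as $1$.
\end{prop}

\begin{proof}
If $u=0$, then $g$ equals its upper bound $t_1+\cdots+t_r$ on the filter $\up a_r$. On the remaining ideal, whose marked elements are $a_0,\ldots,a_{r-1}$, it is any order preserving map with the prescribed values and this upper bound. Hence $N_P(t,0)$ is the first term of~\eqref{eq:rec}.

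Next let $u,s\geq0$ be integers, and sort the maps counted by $N_P(t,u+s)$ by the filter $F=\{p\colon g(p)>g(a_r)+u\}$, which is disjoint from $A$. Given $F$, the restrictions of $g$ to $P\setminus F$ and to $F$ can be chosen independently, and the second has $s$ values available. Therefore
\begin{equation}\label{eq:split}
N_P(t,u+s)\ =\ \sum_F N_{P\setminus F}(t,u)\,\Omega_F(s),
\end{equation}
with $F=\varnothing$ included. Setting $u=0$ shows that $N_P(t,\cdot)$ is a polynomial, and the same applies to each $P\setminus F$. So~\eqref{eq:split} is an identity of polynomials in $u$ and $s$. Differentiating it at $s=0$ gives $\partial_uN_P=\sum_Fc(F)N_{P\setminus F}$, where $c(\varnothing)=0$. Integrating from $0$ to $u$ gives~\eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $|P|$ that $N_P(t,u)$ is a polynomial in $(t,u)$ with nonnegative rational coefficients. The hypothesis on $c$ passes to ideals, since a convex subset of an ideal is convex in $P$. So the claim holds for the proper ideals on the right of~\eqref{eq:rec}; for $|P|=1$ that side is just $1$. Filters are convex, so each $c(F)$ is nonnegative, and integration from $0$ to $u$ preserves nonnegativity of coefficients. This proves the claim.

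When $\max P\subseteq A$, every order preserving extension of $\lambda$ is bounded by $\lambda(a_r)$. Subtracting $\lambda(a_0)$ from all values gives $\Omega_{P,A}(\lambda)=N_P(t,0)$.
\end{proof}

\begin{example}
Let $P$ have the relations $a_0\prec p\prec q\prec a_2$ and $p\prec a_1\prec a_2$. A point has $c=1$ and a two-element chain has $c=\frac12$. Writing each ideal as the list of its elements, \eqref{eq:rec} gives $N_{a_0p}(u)=1+u$, then $N_{a_0pa_1}(t_1,u)=1+t_1$ and $N_{a_0pq}(u)=1+\frac32u+\frac12u^2$. Finally,
\[
\Omega_{P,A}(\lambda)\ =\ N_{a_0pqa_1}(t_1,t_2)\ =\ \bigl(1+\tfrac32t_1+\tfrac12t_1^2\bigr)+\int_0^{t_2}(1+t_1)\,dv .
\]
\end{example}

\section{Applications}\label{sec:app}

\subsection{Skew shapes}
Order $\Z^2$ componentwise and draw the cell $(i,j)$ in row $i$ and column $j$, as in a matrix. The poset of a skew shape is a finite convex subset $Q$ of $\Z^2$, after a rotation by $180^\circ$ if one follows the conventions of~\cite{JM}. Let $\row(Q)$ and $\col(Q)$ be the numbers of rows and columns that meet $Q$. Put
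\[
h(Q)\ =\ x^{\col(Q)-1}(1-x)^{\row(Q)-1}
\]
if $Q$ is nonempty and connected through shared edges, and $h(Q)=0$ otherwise.

\begin{prop}[{\cite[Proposition 4.1]{FMP}}]\label{prop:linear}
Every finite convex $Q\subseteq\Z^2$ satisfies $c(Q)=\int_0^1h(Q)\,dx\geq0$.
\end{prop}

The original proof expands Kreweras's determinant. The matrices $T$ and $H$ below and the relation $T'=TH$ appear in work of Til\`epe~\cite[Lemmas 5.1 and 5.3]{Tilepe}. There the relation is found by inverting $T$, and commutativity comes from the involutions of Galashin--Grinberg--Liu~\cite{GGL}. We replace these two steps by a random walk and a rotation. The weight $x^{\col}$ comes from the dual stable Grothendieck polynomials of Lam--Pylyavskyy~\cite{LP}, and the coefficients of $h$ occur in the Murnaghan--Nakayama rule of~\cite{NHST}.

\begin{proof}
We first show that, with sums over the ideals $I$ of $Q$,
\begin{equation}\label{eq:walk}
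\frac{d}{dx}\,x^{\col(Q)}\ =\ \sum_Ih(I)\,x^{\col(Q\setminus I)}\ =\ \sum_Ix^{\col(I)}\,h(Q\setminus I).
\end{equation}
Rotation by $180^\circ$ preserves $h$ and $\col$ and exchanges ideals with filters, so it suffices to treat the first sum.

Let $0<x<1$ and start a walk at the top cell of a column of $Q$. If the cell below lies in $Q$, step down with probability $1-x$ and left with probability $x$. Otherwise step left. Stop on leaving $Q$. The cells visited in $Q$ form a path $\gamma$ that ends at the leftmost cell of a row. Let $I$ be the ideal generated by $\gamma$. By convexity, $I$ has no cell in a row above the start of $\gamma$ or in a column to the left of its end. So $I$ and $\gamma$ meet the same rows and columns. As $\gamma$ moves only down and left, they also have the same lowest cell in each column. Hence $I$ is connected and determines $\gamma$.

Every nonempty connected ideal $I$ arises in this way. Start at the top of its last column, and step down when the cell below is in $I$ and left otherwise. Adjacent columns of $I$ share a row, so by convexity the left steps stay in $I$ until the first column of $I$ is reached. The left step from that column leaves $Q$, because $I$ is an ideal. This path contains the lowest cell of each column of $I$, so it generates $I$.

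The walk belonging to $I$ takes $\row(I)-1$ steps down. It picks up a factor $x$ for each column that meets both $I$ and $Q\setminus I$. The probabilities add up to $1$ for each of the $\col(Q)$ starting cells, so
\[
\col(Q)\ =\sum_{I\neq\varnothing\text{ connected}}(1-x)^{\row(I)-1}\,x^{\col(I)+\col(Q\setminus I)-\col(Q)} .
\]
Multiplying by $x^{\col(Q)-1}$ proves~\eqref{eq:walk}.

Now define matrices indexed by the ideals of $Q$ by $T_{IJ}=x^{\col(J\setminus I)}$ and $H_{IJ}=h(J\setminus I)$ for $I\subseteq J$, all other entries being zero. Applied to the convex sets $J\setminus I$, equation~\eqref{eq:walk} says that $T'=HT=TH$. Thus $(T^n)'=nHT^n$. At $x=0$ we have $T=\Id$. At $x=1$ the entry $(T^n)_{\varnothing Q}$ counts the chains of ideals $\varnothing=I_0\subseteq\cdots\subseteq I_n=Q$. These are the chains of sublevel sets of the order preserving maps $Q\to[n]$. For $Q\neq\varnothing$ it follows that
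\[
\Omega_Q(n)\ =\ n\int_0^1(HT^n)_{\varnothing Q}\,dx .
\]
Since $T-\Id$ is nilpotent, $T^n=\sum_j\binom nj(T-\Id)^j$ is a polynomial in $n$ with constant term $\Id$. Comparing linear terms in $n$ gives the formula. For $Q=\varnothing$ both of its sides vanish.
\end{proof}

A convex subset of a convex set is convex. Theorem~\ref{thm:main} and Corollary~\ref{cor:ehrhart} therefore give the following.

\begin{thm}[{\cite[Theorem 1.5]{JM}}]\label{thm:skew}
Let $P$ be the poset of a skew shape and let $A\subseteq P$ contain $\min P\cup\max P$. Then the conclusion of Theorem~\ref{thm:family} holds for every natural labeling of $A$, and $\mathcal O_{P,A}(\lambda)$ is Ehrhart positive for every order preserving $\lambda\colon A\to\Z$.
\end{thm}

\subsection{Generalized Pitman--Stanley polytopes}
Fix $m\geq1$ and $y,z\in\Z_{\geq0}^k$. In this subsection and the next we consider real arrays $(x_{i,j})$, with $i\in[k]$ and $0\leq j\leq m+1$, whose boundary entries are
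\[
x_{i,0}=z_1+\cdots+z_i,\qquad x_{i,m+1}=y_1+\cdots+y_i .
\]
The arrays that increase weakly in both indices form the polytope $\PS_k^m(y,z)$.

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{JM}}]
If $\PS_k^m(y,z)$ is nonempty, then it is Ehrhart positive. The number of lattice points of $\PS_k^m(y,0)$ is a polynomial in $y$ with nonnegative coefficients.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:skew} to the rectangle $[k]\times\{0,\ldots,m+1\}$ with its first and last columns marked. For $z=0$, label the first column and then the last column, each from top to bottom. This labeling is natural, and it gives $t=(0,\ldots,0,y_1,\ldots,y_k)$.
\end{proof}

\subsection{Gelfand--Tsetlin polytopes}
The skew Gelfand--Tsetlin polytope $\mathcal{GT}_k^m(y,z)$ consists of the arrays that satisfy $x_{i,j}\leq x_{i,j+1}$ and $x_{i,j+1}\leq x_{i+1,j}$ wherever these entries are defined. Place $x_{i,j}$ in the cell $(i,i+j)$ of the strip
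\[
P\ =\ \{(i,\ell)\in\Z^2\colon i\in[k],\ 0\leq\ell-i\leq m+1\},
\]
and let $A$ consist of the cells of $P$ with $\ell-i\in\{0,m+1\}$. The defining inequalities are those between adjacent cells. They generate the order of $P$, because from any cell of $P$ one can take a unit step within $P$ towards any larger cell of $P$. Hence $\mathcal{GT}_k^m(y,z)=\mathcal O_{P,A}(\lambda)$, where $\lambda$ records the boundary entries.

\begin{thm}[{\cite[Theorem 3.5]{JM}}]
The conclusion of Theorem~\ref{thm:family} holds for this pair $A\subseteq P$ and every natural labeling of $A$. In particular, every nonempty $\mathcal{GT}_k^m(y,z)$ is Ehrhart positive.
\end{thm}

\begin{proof}
Let $Q$ be a convex subset of $P$ disjoint from $A$, and let $p\preceq q$ lie in $Q$. The rectangle $[p,q]\subseteq\Z^2$ contains no cell of $A$, as such a cell would belong to $Q$. The rectangle is connected, and $\ell-i$ changes by one between adjacent cells, so it stays between the two marked diagonals. It therefore lies in $P$, and hence in $Q$. Thus $Q$ is convex in $\Z^2$, and $c(Q)\geq0$ by Proposition~\ref{prop:linear}. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:ehrhart}.
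\end{proof}

\begin{thebibliography}{10}

\bibitem{ABS}
F.~Ardila, T.~Bliem, and D.~Salazar, \emph{Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes}, J. Combin. Theory Ser. A 118 (2011), 2454--2462.

\bibitem{FMP}
L.~Ferroni, A.~H. Morales, and G.~Panova, \emph{Skew shapes, Ehrhart positivity and beyond}, arXiv:2503.16403.

\bibitem{GGL}
P.~Galashin, D.~Grinberg, and G.~Liu, \emph{Refined dual stable Grothendieck polynomials and generalized Bender--Knuth involutions}, Electron. J. Combin. 23 (2016), Paper 3.14.

\bibitem{JM}
K.~Jochemko and K.~Menon, \emph{Ehrhart positivity for marked order polytopes}, arXiv:2604.08394.

\bibitem{JS}
K.~Jochemko and R.~Sanyal, \emph{Arithmetic of marked order polytopes, monotone triangle reciprocity, and partial colorings}, SIAM J. Discrete Math. 28 (2014), 1540--1558.

\bibitem{LP}
T.~Lam and P.~Pylyavskyy, \emph{Combinatorial Hopf algebras and K-homology of Grassmannians}, Int. Math. Res. Not. (2007), rnm125.

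\bibitem{NHST}
Khanh Nguyen Duc, Dang Tuan Hiep, Tran Ha Son, and Do Le Hai Thuy, \emph{A Murnaghan--Nakayama rule for Grothendieck polynomials of Grassmannian type}, arXiv:2110.06112.

\bibitem{SWZ}
J.~Shareshian, D.~Wright, and W.~Zhao, \emph{A new approach to order polynomials of labeled posets and their generalizations}, arXiv:math/0311426.

\bibitem{Stanley}
R.~P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.

\bibitem{Tilepe}
A.~Til\`epe, \emph{Annular obstructions and skew-shape block identities}, arXiv:2611.14506, version dated 11 November 2026. Also listed as \emph{Kahane's skew-shape block conjecture, exponential transfers, and diagonal bounds for order polynomials}.

\end{thebibliography}

\end{document}
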